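\documentclass[aps,pre,preprint]{revtex4}
\usepackage{bm,amsmath}
\begin{document}
\title{Exact asymptotic profiles for an impurity in an open vibrated granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady state of an impurity in a dilute granular gas, fluidized by a vibrating wall under gravity, is obtained from the hard-sphere Boltzmann-Lorentz equation in two limits. Neither a normal solution for the impurity nor a Gaussian or Sonine approximation is assumed. When the gas is in its hydrodynamic regime, the density profile and the cooling rate of the impurity are proved to converge to explicit combinations of Bessel functions. The cooling rates of the two components, whose equality is the usual equation for the temperature ratio, differ at leading order unless the impurity is kinematically identical to a gas particle. Their ratio generally depends on height. The exact condition for the impurity to lie above the center of mass of the gas is given. It reduces to the known one only in shallow beds. For a steady gas of any inelasticity, a very heavy impurity is proved to approach a vertical bouncing orbit, whose height grows as the square of its mass.
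\end{abstract}

\maketitle

\section{Introduction}
\label{s1}
Inelastic collisions prevent the components of a granular mixture from sharing kinetic energy equally \cite{JM87}, as experiments on vibrated systems confirm \cite{exp}. The standard prediction for the ratio of their temperatures comes from the homogeneous cooling state, where both species must cool at the same rate \cite{GD99}. The Chapman-Enskog method carries this condition over to inhomogeneous states, and from there it enters the transport coefficients and the segregation criteria.

Brey, Ruiz-Montero, and Moreno \cite{BRM05,BRM06} applied this scheme to an impurity in an open vibrated gas. In the Gaussian and first Sonine approximations they found a uniform temperature ratio and a density profile. They also found that the impurity lies above the gas when the ratio $\phi$ of their mean square velocities exceeds unity. Their simulations agreed well overall. However, the mean height showed systematic deviations that were left unexplained, and the profile failed for a heavy impurity.

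Later work added thermal diffusion at higher Sonine orders and finite density \cite{Garzo,Serero}, and treated other drivings \cite{GG26}. The equation for the partial temperatures has been tested further in vibrated mixtures \cite{BR11}. The closest results are those of Brey, Khalil, and Dufty \cite{BKD11,BKD12}. They went beyond the Chapman-Enskog method for the Fourier state, which has no gravity and a constant temperature gradient, and found a uniform temperature ratio from a truncated Sonine expansion. All these theories postulate a normal solution for the impurity.

Here the behavior of the impurity is deduced from its kinetic equation, given the state of the gas. The proofs include the wall and the collisionless top of the system. The main result, Eq.~(\ref{ratio}), replaces the equality of the cooling rates. The local balance between gravity and thermal diffusion is known at the formal level \cite{Garzo,Serero}. Here it is proved, and turned into an exact criterion for every depth of the bed. Finally, the limit of large mass is solved with no hydrodynamic assumption. Two borrowed tools are the equivalence between an inelastic impurity and an elastic one of different mass \cite{MP99,SD06}, and the method of perturbed test functions \cite{Pa75}.

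The paper is organized as follows. Section~\ref{s2} defines the model and states the assumptions on the gas. The temperature and cooling rate of the impurity are obtained in Sec.~\ref{s3}, and its density profile and position are discussed in Sec.~\ref{s4}. Section~\ref{s5} deals with heavy impurities, and Sec.~\ref{s6} with the scope of the results. The technical estimates are proved in the Appendixes.

\section{Kinetic description of the system}
\label{s2}
The gas consists of smooth hard disks ($d=2$) or spheres ($d=3$) of mass $m=1$, diameter $\sigma$, and restitution coefficient $\alpha$. It fills the region $z>0$ under a gravitational acceleration $g_0$. The wall is the sawtooth one of Ref.~\cite{BRM06}: a particle reaching $z=0$ with $v_z<0$ leaves with $2v_W-v_z$, where $v_W>0$. If ${\cal N}$ is the number of particles per unit length or area of the wall, the Knudsen number is $\epsilon=1/{\cal N}\sigma^{d-1}$. The steady distribution $f(z,{\bm v})$ of the gas is normalized to unity. It is assumed to have positive density, and to be continuous and bounded in $z$ in each of the norms
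\[
\|f\|_j=\int d{\bm v}\,|f(z,{\bm v})|\,(1+z+|{\bm v}|)^j .
\]

The impurity has mass $m_0$, diameter $\sigma_0$, and restitution coefficient $\alpha_0$, and it does not disturb the gas. These properties enter through
\begin{equation}
h=\frac{m(1+\alpha_0)}{2(m+m_0)},\qquad \mu=\frac{1-h}{h},\qquad
s=\left(\frac{\sigma+\sigma_0}{2\sigma}\right)^{d-1}.
\end{equation}
The adjoint of the Boltzmann-Lorentz operator is
\begin{equation}
{\cal G}={\cal T}+\frac{s}{\epsilon}L[f],\qquad {\cal T}=v_z\partial_z-g_0\partial_{v_z},
\end{equation}
\begin{equation}
L[f]\psi=\int d{\bm v}_1 f(z,{\bm v}_1)\int d\widehat{\bm\sigma}\,
({\bm g}\cdot\widehat{\bm\sigma})_+
\left\{\psi[{\bm v}-2h({\bm g}\cdot\widehat{\bm\sigma})\widehat{\bm\sigma}]-\psi({\bm v})\right\},
\end{equation}
with ${\bm g}={\bm v}-{\bm v}_1$. The only angular integral needed is
\[
\int d\widehat{\bm\sigma}\,({\bm g}\cdot\widehat{\bm\sigma})_+^2\,\widehat{\bm\sigma}=B|{\bm g}|{\bm g},
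\qquad B=\frac{\pi^{(d-1)/2}}{\Gamma[(d+3)/2]} .
\]
A steady state of the impurity is a probability distribution $f_0(z,{\bm v})$, with finite moments, whose averages satisfy
\begin{equation}
\label{weak}
\langle{\cal G}\psi\rangle=0 .
\end{equation}
Here $\psi$ is any $C^1$ function that is unchanged by collisions with the wall and grows at most polynomially, together with its derivatives. Steady states exist (Appendix~\ref{a1}), and all the results below hold for every one of them. The choice $\psi=\psi(z)$ shows that the particle flux $\int d{\bm v}\,v_zf_0$ vanishes at all heights.

In a steady state, dissipation is balanced by heat conduction. Therefore the hydrodynamic limit is $\epsilon\to0$ with $1-\alpha^2\propto\epsilon^2$, while $h$ and $s$ stay fixed and arbitrary. Let $M({\bm c})$ be the Gaussian of unit variance, and $J$ the elastic collision operator for unit diameter. The classical heat conduction function $\Phi$ is defined by \cite{CC}
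\begin{equation}
\label{Phi}
J[M\Phi,M]+J[M,M\Phi]=Mc_z\frac{c^2-d-2}{2},
\end{equation}
with $\Phi$ odd and orthogonal to $c_z$. The reduced heat conductivity is $\kappa=-\int d{\bm c}\,M\Phi c_zc^2/2$. With a prime denoting $\partial_z$, the hydrodynamic equations for the pressure $p=nT$ and the temperature are
\begin{equation}
\label{hydro}
p'=-g_0n,\qquad \epsilon\kappa\,(T^{1/2}T')'=\frac d2 nT\zeta,\qquad
\zeta=\frac{2\pi^{(d-1)/2}(1-\alpha^2)}{d\,\Gamma(d/2)\,\epsilon}\,nT^{1/2}.
\end{equation}
Their solution with no heat flux at infinity is \cite{BRM01}
\begin{equation}
\label{gas}
p=\frac{g_0\xi}{\xi_0},\qquad T=T_\infty I_0^2(\xi),\qquad
z=\frac1{g_0}\int_\xi^{\xi_0}\frac{T\,d\xi}{\xi},\qquad
\xi_0^2=\frac{\pi^{(d-1)/2}(1-\alpha^2)}{2\kappa\Gamma(d/2)\epsilon^2}.
\end{equation}
The coordinate $\xi$ runs from $0$ at the top to $\xi_0$ at the wall. The simulations of Ref.~\cite{BRM06} have $1/\epsilon\simeq7$ and $\xi_0\simeq2$.

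Keep $\xi_0$ fixed, and choose units in which $g_0$ and $T_\infty$ are fixed too. Put ${\bm c}={\bm v}/T^{1/2}$ and
\[
f^{(0)}=nT^{-d/2}M({\bm c}),\qquad f^{(1)}=(\ln T)'\,T^{-d/2}M({\bm c})\Phi({\bm c}).
\]
Sections~\ref{s3} and \ref{s4} assume that the gas is hydrodynamic, in the following sense.
\begin{itemize}
\item[(H1)] $v_W\to0$, and $\sup_z\|f-f^{(0)}\|_j\le C_j\epsilon$ for every $j$.
\item[(H2)] In each norm, $(f-f^{(0)})/\epsilon$ converges uniformly on compact subsets of $z>0$. The part of the limit that is odd in ${\bm v}$ is $f^{(1)}$.
\end{itemize}
These conditions allow for a kinetic boundary layer at the wall. They also allow a distribution far from Maxwellian in the collisionless region, where $n$ is smaller than $\epsilon$. In what follows, $C$ and $c$ are positive constants independent of the small parameter.

\section{Temperature of the impurity}
\label{s3}
Let ${\cal L}=L[M]$ and ${\cal L}_1=L[M\Phi]$. Since $2h=2/(1+\mu)$, the operator ${\cal L}$ is that of an elastic particle of mass $\mu$ \cite{MP99,SD06}. It is symmetric and nonpositive with respect to the Gaussian $M_0$ of variance $1/\mu$. Averages with $M_0$ are written $\langle\cdot\rangle_0$. Define $a_1$ and $a_2$, both of the form $c_z$ times a function of $|{\bm c}|$, by
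\begin{equation}
\label{poisson}
-{\cal L}a_1=c_z,\qquad -{\cal L}a_2=X\equiv c_z\frac{\mu c^2-d-2}{2}.
\end{equation}
They are $C^1$ and of polynomial growth (Appendix~\ref{a1}). The results involve two numbers, which depend only on $h$, $s$, and $d$:
\begin{equation}
\label{coef}
k=\frac{\langle Xa_1\rangle_0-s\langle{\cal L}_1a_1\rangle_0}{\langle c_za_1\rangle_0},\qquad
\kappa_0=\frac{\langle Xa_2\rangle_0-k\langle c_za_2\rangle_0}{s}-\langle{\cal L}_1a_2\rangle_0 .
\end{equation}
They will turn out to be the thermal diffusion factor and the heat conductivity of the impurity.

For the moment, normalize $f_0$ by $\langle\omega\rangle=1$, where $\omega\ge1$ is the weight defined in Appendix~\ref{a2}. It is shown there that all velocity moments are then bounded on bounded intervals of $z$, uniformly in $\epsilon$. Hence $f_0$ converges weakly on such intervals along a subsequence, together with its moments.

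Insert $\psi=u(z)\chi({\bm c})$ into Eq.~(\ref{weak}), with $u$ of compact support and $u(0)=0$, and multiply by $\epsilon$. By (H1), $\langle unT^{1/2}{\cal L}\chi\rangle\to0$. As $M_0$ is the only invariant distribution of ${\cal L}$, the limit of $f_0$ for $z>0$ is $\rho(dz)M_0({\bm c})d{\bm c}$ for some measure $\rho$. The limit could also give weight to $z=0$. If $\chi$ is even in $c_z$, the function $u(z)\chi[({\bm v}-v_W\widehat{\bm e}_z)/T^{1/2}]$ is allowed even when $u(0)\ne0$. The same argument then shows that the even part of the velocity distribution at $z=0$ is proportional to $M_0$.

Next take $\psi=uT^{-1/2}\chi({\bm c})$, with $u(0)=0$ and $\chi=a_1$ or $a_2$. Using $g_0/T=-(\ln p)'$,
\[
{\cal T}\psi=u'c_z\chi-\tfrac12u(\ln T)'c_z(\chi+{\bm c}\cdot\nabla_c\chi)+u(\ln p)'\partial_{c_z}\chi .
\]
Integration by parts gives $\langle\partial_{c_z}\chi\rangle_0=\mu\langle c_z\chi\rangle_0$ and $\langle c_z{\bm c}\cdot\nabla_c\chi\rangle_0=\langle(2X+c_z)\chi\rangle_0$. In the collision term, $f^{(0)}$ contributes $(s/\epsilon)un{\cal L}\chi$. The remainder is bounded by (H1) and converges by (H2), and the even part of its limit averages to zero. Thus
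\begin{eqnarray}
\label{master}
-\lim_{\epsilon\to0}\frac s\epsilon\langle un{\cal L}\chi\rangle&=&\int\rho(dz)\Big\{\langle c_z\chi\rangle_0\left[u'+u(\mu\ln p-\ln T)'\right]\nonumber\\
&&-u(\ln T)'\left[\langle X\chi\rangle_0-s\langle{\cal L}_1\chi\rangle_0\right]\Big\}.
\end{eqnarray}
At $z=0$ only the even function $u'c_z\chi$ contributes, so this form is correct there too.

For $\chi=a_1$ the left side vanishes for every $\epsilon$, because there is no particle flux. Since $\langle c_za_1\rangle_0>0$, Eq.~(\ref{master}) is then a first order differential equation for $\rho$ in $z>0$. Its solution is the density
\begin{equation}
\label{x0}
\rho=nx_0,\qquad x_0=\mbox{const}\times p^{\mu-1}T^{-k}.
\end{equation}
Once this is substituted, what remains of Eq.~(\ref{master}) is $\rho(\{0\})u'(0)=0$. So no probability accumulates at the wall. Appendix~\ref{a2} shows that none escapes to infinity either, even when it is weighted with $1+z$. The constant is therefore positive. Returning to the normalization $\langle1\rangle=1$ determines it uniquely, so the convergence holds without passing to subsequences.

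From here on, a local ratio is understood as follows. Its numerator and denominator are integrated over $z$ with a smooth weight, the limit $\epsilon\to0$ is taken, and the weight is then shrunk to a point $z>0$. In this sense,
\begin{equation}
\phi\equiv\frac{mT_0}{m_0T}\longrightarrow\frac1\mu ,
\end{equation}
which is the value known for an elastic gas at equilibrium \cite{MP99}.

The effect of the inelasticity of the gas follows from $\chi=a_2$. Let $q_0=\int d{\bm v}\,v_zv^2f_0/2$. The absence of particle flux gives $\int d{\bm v}\,Xf_0=\mu T^{-3/2}q_0$. Then Eqs.~(\ref{master}), (\ref{x0}), and (\ref{coef}) yield
\begin{equation}
\label{q0}
\frac{q_0}{\epsilon}\longrightarrow-\frac{\kappa_0}{\mu}\,x_0T^{1/2}T'
\end{equation}
as distributions in $z>0$. The cooling rate $\zeta_0$ of the impurity is defined through its collisional energy loss per unit mass,
\[
Q_0=\frac{d\,n_0T_0\zeta_0}{2m_0}=-\frac s\epsilon\int d{\bm v}\,f_0\,L[f]\frac{v^2}{2},
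\]
where $n_0=\int d{\bm v}\,f_0$. Equation~(\ref{weak}) with $\psi=u(z)v^2/2$ gives $Q_0=-q_0'$ exactly. By (H1), the cooling rate of the gas is given by Eq.~(\ref{hydro}) to leading order. Consequently,
\[
\frac{\zeta_0}{\zeta}\longrightarrow\frac{\kappa_0}{\kappa}\,\frac{(x_0T^{1/2}T')'}{x_0(T^{1/2}T')'} .
\]
Let $r(\xi)=I_1(\xi)/I_0(\xi)$. From Eq.~(\ref{gas}), $T^{1/2}T'\propto\xi I_1(\xi)$, whose derivative with respect to $\xi$ is $\xi I_0(\xi)$. Also, $\partial_\xi\ln x_0=(\mu-1)/\xi-2kr$. It has thus been proved that, under (H1) and (H2), for any mass, diameter, and restitution coefficient of the impurity,
\begin{equation}
\label{ratio}
\frac{\zeta_0}{\zeta}\longrightarrow R(\xi)=\frac{\kappa_0}{\kappa}\left[1+(\mu-1)\frac{r(\xi)}{\xi}-2k\,r^2(\xi)\right].
\end{equation}

The theory of Ref.~\cite{BRM06} corresponds to $R=1$. To see when this holds, note that $\langle c_za_2\rangle_0=\langle Xa_1\rangle_0$, so that
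\[
\kappa_0=\frac{\Delta}{s}+(\mbox{a term independent of }s),\qquad
\Delta=\langle Xa_2\rangle_0-\frac{\langle Xa_1\rangle_0^2}{\langle c_za_1\rangle_0}.
\]
The Cauchy-Schwarz inequality for the form $-{\cal L}$ gives $\Delta>0$, because $c_z$ and $X$ are not proportional. For $\mu=1$, Eq.~(\ref{Phi}) states that $\langle{\cal L}_1\chi\rangle_0=\langle X\chi\rangle_0-\langle\Phi{\cal L}\chi\rangle_0$. This gives $\langle{\cal L}_1a_1\rangle_0=\langle Xa_1\rangle_0$ and $\langle{\cal L}_1a_2\rangle_0=\langle Xa_2\rangle_0-\kappa$, and hence
\begin{equation}
\label{mimic}
k=(1-s)\frac{\langle Xa_1\rangle_0}{\langle c_za_1\rangle_0},\qquad
\kappa_0=\kappa+\left(\frac1s-1\right)\Delta\qquad(\mu=1).
\end{equation}
The functions $1$, $r/\xi=1/2-\xi^2/16+\xi^4/96-\cdots$, and $r^2=\xi^2/4-\xi^4/16+\cdots$ are analytic and linearly independent. So $R=1$ on an interval requires $\mu=1$ and $\kappa_0=\kappa$, and therefore $s=1$. The converse follows from Eq.~(\ref{mimic}).

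In other words, {\em the two cooling rates agree over a layer of finite thickness if and only if $\mu=s=1$.} In that case the impurity obeys the same limiting kinetic equation as a tagged gas particle, a form of the mimicry discussed in Ref.~\cite{mimicry}. Moreover, for each $\mu\ne1$ the function $R$ is nonconstant for all sizes, except for at most one value of $s$, at which $\kappa_0=0$.

Equation~(\ref{ratio}) also determines the temperature ratio that governs the exchange of energy. Define
\[
\phi_c=\frac{S_0}{S},\qquad S_0=\int d{\bm v}\,d{\bm v}_1\,f_0f\,|{\bm g}|\,{\bm g}\cdot{\bm v},\qquad
S=-\int d{\bm v}\,d{\bm v}_1\,f_0f\,|{\bm g}|\,{\bm g}\cdot{\bm v}_1 .
\]
For centered Gaussians, integration by parts shows that $\phi_c=\phi$. The two ratios are thus the same quantity in the approximation of Ref.~\cite{BRM06}. For arbitrary distributions,
\[
Q_0=\frac{2hsB}{\epsilon}\,S\,[(1-h)\phi_c-h],
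\]
and in the present limit $BS\to2\pi^{(d-1)/2}\rho\,nT[2T/(1-h)]^{1/2}/\Gamma(d/2)$. Comparison with Eq.~(\ref{ratio}) gives
\begin{equation}
\label{phic}
\phi_c=\frac{h}{1-h}+\frac{\beta\,R(\xi)}{(1-h)^{3/2}}+o(\beta),\qquad
\beta=\frac{1-\alpha^2}{4\sqrt2\,s}.
\end{equation}
The equation of Ref.~\cite{BRM06} is $(1+\phi)^{1/2}[1-h(1+\phi)/\phi]=\beta/h$. Its expansion in $\beta$ is Eq.~(\ref{phic}) with $R$ replaced by $1$. Its leading term is therefore right, which accounts for its success at small $\beta$. The first correction has a different size and depends on height.

For illustration, Appendix~\ref{a3} gives Sonine estimates of $k$ and $\kappa_0$, which play no part in the proofs. For disks with $m_0=3m$, $\sigma_0=\sigma$, and $\alpha_0=1$, they are $k\simeq0.76$ and $\kappa_0/\kappa\simeq0.53$. Then $R$ falls from about $1.06$ at the top to about $0.51$ at $\xi=2$.

\section{Density profile for the impurity}
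\label{s4}
By Eqs.~(\ref{gas}) and (\ref{x0}), the probability density of the height of the impurity converges weakly to
\begin{equation}
\label{profile}
P_0(z)=\frac{\xi_0\,n(z)\,\xi^{\mu-1}I_0(\xi)^{-2k}}{\int_0^{\xi_0}d\xi\,\xi^{\mu-1}I_0(\xi)^{-2k}} .
\end{equation}
By Appendix~\ref{a2}, the mean height converges to the mean $z_0$ of this density. In the same limit, the profile of Ref.~\cite{BRM06} becomes Eq.~(\ref{profile}) with $k=0$. The term it omits is of leading order.

The coordinate $\xi$ of the impurity has density proportional to $\xi^{\mu-1}I_0^{-2k}$. Regarding $\mu$ and $k$ as independent,
\[
\frac{\partial z_0}{\partial\mu}=\mbox{Cov}(z,\ln\xi)<0,\qquad
\frac{\partial z_0}{\partial k}=-2\,\mbox{Cov}(z,\ln I_0)>0,
\]
because $z$ decreases with $\xi$ while $\ln\xi$ and $\ln I_0$ increase. As $k$ runs over the real line, $z_0$ increases from $0$ to $\infty$. For $\mu=1$ and $k=0$ it equals the height $z_{cm}$ of the center of mass of the gas. Hence there is a unique threshold $k_c$ such that
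\begin{equation}
\label{crit}
z_0>z_{cm}\quad\Longleftrightarrow\quad k>k_c(\mu,\xi_0).
\end{equation}
It increases with $\mu$ and vanishes at $\mu=1$. If ${\cal P}(\xi)$ is the cumulative distribution of $\xi$, the threshold is the zero of
\begin{equation}
\label{diff}
g_0(z_0-z_{cm})=\int_0^{\xi_0}\frac{d\xi}{\xi}\,T(\xi)\left[{\cal P}(\xi)-\frac{\xi}{\xi_0}\right].
\end{equation}

In a shallow bed, $\xi_0\to0$, the function $I_0$ tends to $1$ and $z_0/z_{cm}\to1/\mu=\phi$. This is the criterion of Refs.~\cite{BRM05,BRM06}.

In a deep bed, $\xi_0\to\infty$, the integral is dominated by finite values of $t=\xi_0-\xi$, since $T(\xi)/T(\xi_0)\to e^{-2t}$. If $k<0$, the bracket tends to $e^{-2|k|t}-1$, which is negative. If $k>0$, then $1-{\cal P}$ is exponentially small, and the bracket is asymptotic to $t/\xi_0$, which is positive. Therefore $k_c\to0$. {\em In a deep bed the position is decided by the sign of $k$, whatever the value of $\phi$.}

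The two criteria can be opposite. For disks with $\sigma_0=\sigma$ and $\alpha_0=1$, the Sonine estimates are $k\simeq0.76$ for $m_0=3m$ and $k\simeq-0.36$ for $m_0=m/2$. With these values the heavier impurity rises in a deep bed and the lighter one sinks.

The estimates also bear on three discrepancies reported in Ref.~\cite{BRM06}. First, $k$ grows with the mass in these examples, which reduces the slope of $z_0/z_{cm}$ against $\phi$. A smaller slope was observed. Second, $k\simeq0.09$ for $\mu=1$ and $\sigma_0=2\sigma$, which raises $z_0$. The data for that size lay above the theory. Third, the maximum of Eq.~(\ref{profile}) is at $2(1+k)\xi r(\xi)=\mu$. For $\mu=3$ and $\xi_0\simeq2$, the choice $k=0$ puts the maximum at the wall, as in the prediction that failed. The value $k\simeq0.76$ moves it into the bulk, to $\xi\simeq1.5$. These comparisons are qualitative.

\section{Heavy impurities}
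\label{s5}
The previous limit keeps $m_0$ fixed. Now let $m_0\to\infty$, so that $h\to0$, keeping the gas, the wall velocity, and $\sigma_0$ fixed. Assumptions (H1) and (H2) are dropped, $\alpha$ and $\epsilon$ are arbitrary, and $n(z)$ is the actual density of the gas. Define
\[
{\bm V}={\bm v}-v_W\widehat{\bm e}_z,\qquad W=(1+V^2+2g_0z)^{1/2},\qquad
b=\frac{sB}{\epsilon},\qquad U=\frac{v_W}{2hb},
\]
and let $S_j=\langle n|{\bm V}|^j\rangle$ and ${\cal C}(z)=\int_0^zn\,dz$. The horizontal velocity is ${\bm v}_\parallel$. The wall leaves $W$ unchanged, and ${\cal T}W^2=2g_0v_W$. This expresses the known fact that a sawtooth wall supplies a power $g_0v_W$ per unit mass \cite{ML98}.

Suppose that $|\nabla_v^j\psi|\le CW^{l-j}$ for $j=1,2$, with $l\ge2$, and put $\Omega=1+z+|{\bm v}_1|$. Expand the collision term to first order in $h$ and replace ${\bm g}$ by ${\bm V}$. The error is at most
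\[
C\int d{\bm v}_1\,f\left[h\,\Omega(|{\bm V}|+\Omega)^l+h^2(|{\bm V}|+\Omega)^{l+1}\right].
\]
Young's inequality gives $\Omega(|{\bm V}|+\Omega)^l\le\delta|{\bm V}|^{l+1}+C\delta^{-l}\Omega^{l+1}$. With $\delta=h^{1/2l}$ it follows that, uniformly in $z$ and ${\bm v}$,
\begin{equation}
\label{drag}
\frac s\epsilon L[f]\psi=-2hb\,n|{\bm V}|\,{\bm V}\cdot\nabla_v\psi+o(h)\,n|{\bm V}|^{l+1}+o(1).
\end{equation}
Since $n(1+z)^j$ is bounded for all $j$, the same inequality allows $W$ to be replaced by $|{\bm V}|$ in terms that contain the factor $n$. It also gives $S_l=o(S_{l+2})$ whenever $S_{l+2}\to\infty$.

The choices $\psi=W^l$ and $\psi=v_\parallel^2$ in Eq.~(\ref{weak}) now give
\begin{equation}
\label{I}
S_{l+1}=[1+o(1)]\,g_0U\langle W^{l-2}\rangle\quad(l\ge2),\qquad
\langle n|{\bm V}|v_\parallel^2\rangle=o(U).
\end{equation}
Next take $\psi={\cal C}V_zW^l$ with $l\ge1$, which vanishes at the wall. Here
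\[
{\cal T}\psi=nv_zV_zW^l-g_0{\cal C}W^l+lg_0v_W{\cal C}V_zW^{l-2}.
\]
By Eqs.~(\ref{drag}) and (\ref{I}), the last term and the collision term both average to $o(S_{l+2})$. Since $n$ is continuous and positive, for every $\delta>0$ there is a height $z_\delta$ with $1-{\cal C}\le\delta+C_\delta\,n\,1_{z\le z_\delta}$. So ${\cal C}$ can be replaced by $1$, with the result
\begin{equation}
\label{II}
[1+o(1)]\,g_0\langle W^l\rangle=\langle nV_z^2|{\bm V}|^l\rangle+o(S_{l+2}).
\end{equation}
Equations~(\ref{I}) and (\ref{II}) imply $\langle W^l\rangle\le[1+o(1)]U\langle W^{l-1}\rangle$. By induction, $\langle W^l\rangle\le[1+o(1)]U^l$ for all integers $l\ge1$. For $l=1$, the second relation in Eq.~(\ref{I}) turns this into an equality. The variance of $W/U$ therefore vanishes, and $W/U\to1$ in all moments.

It follows that $S_4\sim g_0U^2$, and Eq.~(\ref{II}) with $l=2$ gives $\langle nV^2v_\parallel^2\rangle=o(U^2)$. The choice $\psi={\cal C}V_zv_\parallel^2$ then gives $\langle{\cal C}v_\parallel^2\rangle=o(U^2)$. As ${\cal C}+n$ is bounded below and $S_2=o(U^2)$, also $\langle v_\parallel^2\rangle=o(U^2)$.

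Finally, take $\psi=z^jV_z$ with $j\ge1$. Its collision term is bounded by $Ch(n|{\bm V}|^3+1)$, whose average is $O(1)$. Hence
\[
g_0\langle z^j\rangle=j\langle z^{j-1}v_zV_z\rangle+O(1).
\]
Let $\eta=2g_0z/U^2$ and use $V_z^2=W^2-1-v_\parallel^2-2g_0z$. This gives $(2j+1)\langle\eta^j\rangle-2j\langle\eta^{j-1}\rangle\to0$. The recursion determines the moments of the density $\frac12(1-\eta)^{-1/2}$ on $0<\eta<1$.

It has thus been proved that, for any steady gas satisfying the standing assumptions of Sec.~\ref{s2}, the distribution of $\eta$ converges to this density as $m_0\to\infty$, and
\begin{equation}
\label{heavy}
z_0\sim\frac{U^2}{3g_0},\qquad\langle v_z^2\rangle\sim\frac{U^2}{3},\qquad
\frac{\langle v_\parallel^2\rangle}{\langle v_z^2\rangle}\to0,\qquad
U\sim\frac{m_0}{m}\,\frac{v_W}{(1+\alpha_0)Bs\,{\cal N}\sigma^{d-1}} .
\end{equation}
These are the statistics of a ball bouncing vertically with launch speed $U$. At that speed, the gain $2v_W$ at the wall equals the loss in two passages through the gas. The gas enters only through its column density.

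In the same limit, the formula of Ref.~\cite{BRM06} gives $P_0\propto n^2$, so that the impurity would stay inside the bed. The growth $\phi\propto m_0^2$ also occurs in a freely cooling gas \cite{SD01}, but there the distribution is isotropic.

Combining Eqs.~(\ref{crit}) and (\ref{heavy}) shows that the position is not monotonic in the mass. Fix a shallow bed with small enough $\epsilon$. Then a light impurity lies above $z_{cm}$, a moderately heavy one lies below it, and a sufficiently heavy one lies above it again. In an actual system, the tracer description of the last regime requires $m_0$ to remain small compared with the total mass of the gas.

\section{Conclusions}
\label{s6}
The hydrodynamic profiles of an impurity in an open vibrated gas have been derived from the Boltzmann-Lorentz equation without truncations. The equality of the cooling rates is replaced by Eq.~(\ref{ratio}). The reason is that a steady gas does not cool. Each component compensates its collisional loss by its own heat flux, and that flux depends on its conductivity and its concentration profile. The criterion $\phi>1$ for segregation is the shallow-bed limit of Eq.~(\ref{crit}), and very heavy impurities follow the different law (\ref{heavy}).

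The results have three limitations. First, Secs.~\ref{s3} and \ref{s4} assume that the gas is hydrodynamic, as Ref.~\cite{BRM06} does. Conditions (H1) and (H2) have not been derived here from the nonlinear Boltzmann equation. Section~\ref{s5} does not need them.

Second, Eq.~(\ref{phic}) refers to the collision-weighted ratio $\phi_c$. The kinetic ratio $\phi$ has the same limit, but its first correction also involves the Burnett-order distribution of the gas and has not been computed.

Third, the results are limits, with no rates of convergence, and the crossover between the two of them is not covered. In particular, they do not settle the discrepancy in the kinetic temperature of heavy impurities found at $\alpha=0.9$ in Ref.~\cite{BKD12}.

\appendix
\section{Properties of the collision operator}
\label{a1}
Let $Y=1+|{\bm v}-{\bm w}|^2/2+g_0\ell$, with ${\bm w}$ bounded and $\ell\ge0$. In a collision with a particle at rest, $v^2$ is multiplied by $1-4h(1-h)\cos^2\vartheta$, where $\vartheta$ is the angle between ${\bm v}$ and $\widehat{\bm\sigma}$. For an integer $j\ge1$, this makes the term of highest degree in ${\bm v}$ of $L[f]Y^j$ strictly negative. Young's inequality for the remaining terms gives
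\begin{equation}
\label{drift}
L[f]Y^j\le\int d{\bm v}_1\,f\left[-c|{\bm v}|^{2j+1}+C(1+|{\bm v}_1|+\ell^{1/2})^{2j+1}\right].
\end{equation}

The operator ${\cal L}$ generates a jump process. Its rate from ${\bm c}$ to ${\bm c}'={\bm c}-t\widehat{\bm\sigma}$ has the positive density
\[
(2h)^{-2}t^{2-d}(2\pi)^{-1/2}\exp\left[-({\bm c}\cdot\widehat{\bm\sigma}-t/2h)^2/2\right].
\]
Harris' theorem \cite{MT} applies to a process with ${\cal L}Y^j\le C-cY^j$ whose transition probabilities from each sublevel set of $Y$ have a common nonzero lower bound. It states that the invariant distribution is unique and is approached exponentially in the norm weighted with $Y^j$. Both conditions hold here. Hence Eqs.~(\ref{poisson}) have solutions of polynomial growth.

Write ${\cal L}=K-\lambda$, with gain operator $K$ and smooth loss frequency $\lambda$. Then $a_1=(c_z+Ka_1)/\lambda$, and similarly for $a_2$. The gradient of the jump density has only the integrable singularity $t^{1-d}$. So $a_1$ and $a_2$ are $C^1$, with gradients of polynomial growth.

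To construct a steady state at fixed parameters, use the notation of Sec.~\ref{s5} and set $\Psi=W^{2j}+\delta\,{\cal C}V_zW^{2j-1}$. For small $\delta$, Eq.~(\ref{drift}) gives
\[
{\cal G}\Psi\le-c\left(n|{\bm V}|^{2j+1}+{\cal C}W^{2j-1}\right)+CW^{2j-2}\le C-cW^{2j-1},
\]
and $\Psi\ge W^{2j}/2$. Thus the motion of the impurity is defined for all times $t$, and its time-averaged distributions have bounded moments. The expectation of $W^{2j}$ is $O(t)$ for every $j$, so by Jensen's inequality it is $o(t)$. Any weak limit of the time averages therefore satisfies Eq.~(\ref{weak}).

\section{Estimates uniform in the Knudsen number}
\label{a2}
Let $\nu=n/\epsilon$ and $\nu_\epsilon=\epsilon^{-1}\int d{\bm v}\,f$. Let $z_\epsilon$ be the largest height at which $\nu=1$, and $y=z-z_\epsilon$. At large heights $n$ decays exponentially and $T$ approaches $T_\infty$ exponentially. So $z_\epsilon\to\infty$, and $\nu\to e^{-g_0y/T_\infty}$ at fixed $y$. By (H1), $\nu_\epsilon$ and $\nu$ are comparable for $y\le0$ when $\epsilon$ is small.

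Choose a smooth function $\ell(y)$ with $0\le\ell'\le1$, such that $\ell=0$ for $y\le-1$ and $\ell'=1$ for $y\ge0$. The weight used in Sec.~\ref{s3} is $\omega=1+z-\ell$, and $f_0$ is normalized by $\langle\omega\rangle=1$.

{\em Velocity moments.} Take $Y$ as in Appendix~\ref{a1}, with ${\bm w}=v_W\widehat{\bm e}_z$ at the wall and ${\bm w}=0$ for $z\ge1$. Then $Y$ is unchanged by the wall. Moreover, ${\cal T}Y$ vanishes for $y\ge0$ and is $O(1+v^2)$ elsewhere.

Let $\theta(z)$ be a $C^1$ function comparable to $\omega/\max(1,\nu)$, with $|\theta'|\le C\theta$, and constant for $y\ge-y_1$. Apply ${\cal G}$ to $\theta Y^j$. The term $\theta'v_zY^j$ is present only where $\nu_\epsilon$ is large, so for large enough $y_1$ it is absorbed by the negative term of Eq.~(\ref{drift}). The term with ${\cal T}Y$ is of lower degree in ${\bm v}$ and is absorbed too. By (H1), the positive term of Eq.~(\ref{drift}) contributes at most $C\theta\max(1,\nu)$. Thus ${\cal G}(\theta Y^j)\le-c\theta\nu_\epsilon|{\bm v}|^{2j+1}+C\omega$, and
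\begin{equation}
\label{mom}
\langle\omega\min(1,\nu_\epsilon)|{\bm v}|^j\rangle\le C_j\quad\mbox{for all }j.
\end{equation}
This is all that was used to obtain Eq.~(\ref{x0}) with a nonnegative constant. It remains to show that no weight escapes to infinity. There are three regions to consider.

{\em The transition layer, $|y|\le y_2$.} Let $F(y,{\bm v})$ be a local weak limit of $\omega f_0$. It is a finite measure on the whole line $-\infty<y<\infty$, and its velocity moments on $y\le0$ are finite by Eq.~(\ref{mom}). Since $\omega'/\omega\to0$, it solves the steady equation in a Maxwellian gas of temperature $T_\infty$ and density proportional to $e^{-g_0y/T_\infty}$. That equation also has the solution
\[
G=\exp[-\mu(g_0y+v^2/2)/T_\infty],
\]
which has infinite mass. It will be shown that $F=0$.

By Duhamel's formula, $F$ is the time integral of its gain term transported along free trajectories and damped by the loss frequency. There is no remainder, because every trajectory falls into ever denser gas. A free trajectory spends no time in a null set of heights, so the $y$ marginal of $F$ has a density. The gain term then has a density in $(y,{\bm v})$, and so does $F$.

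Put $H=F/G$ and $\Lambda(H)=H/(1+H)$, and let $\widetilde{\cal L}$ be the collision operator of the limiting problem. By detailed balance ${\cal T}H=\widetilde{\cal L}H$, so that ${\cal T}\Lambda(H)=\widetilde{\cal L}\Lambda(H)+D$. Since $\Lambda$ is strictly concave, $D\ge0$, and $D$ vanishes only if $H$ is independent of ${\bm v}$. Multiply by $G\,u(y/y_3)$, where $u$ is a cutoff equal to $1$ near the origin, and integrate. This gives
\[
\int GuD\le\frac{C}{y_3}\int|{\bm v}|\min(F,G).
\]
The last integral is finite, by using $F$ for $y<0$ and $G$ for $y>0$. Letting $y_3\to\infty$ gives $D=0$. Then $H$ depends only on $y$, and ${\cal T}H=0$ makes it constant. As $F$ has finite mass, $H=0$. Hence the weight of every layer $|y|\le y_2$ tends to zero, and by Eq.~(\ref{mom}) so do its velocity moments.

{\em The collisionless region.} Let $u$ rise from $0$ to $1$ on $y_2\le y\le y_2+1$, with $y_2>0$. There $\omega$ is constant. The choice $\psi=\omega uv_zY$ and (H1) give
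\[
g_0\langle\omega uY\rangle\le\langle\omega u'v^2Y\rangle+C\langle\omega u\nu_\epsilon v^4\rangle+Ce^{-cy_2}+o(1).
\]
The first term on the right tends to zero by the previous step. By the Cauchy-Schwarz inequality and Eq.~(\ref{mom}), the second is at most $C\langle\omega u\nu_\epsilon\rangle^{1/2}\le Ce^{-cy_2}+o(1)$. Since $1+z\le C\omega Y$, the region $y>y_2+1$ contributes at most $Ce^{-cy_2}+o(1)$ to $\langle1+z\rangle$.

{\em The upper collisional region.} Let $u=u_1u_2$, where $u_1$ rises from $0$ to $1$ on $z_1\le z\le z_1+1$, and $u_2$ falls from $1$ to $0$ on $-1\le y\le0$. For $\chi$ of compact support, the choice $\psi=\omega u\chi({\bm c})/(\nu T^{1/2})$ gives
\[
|\langle\omega u{\cal L}\chi\rangle|\le C\left\langle\omega(u+|u'|)(1+v^2)/\nu\right\rangle .
\]
The right side tends to zero, because $1/\nu$ is small outside the transition layer and that layer has vanishing weight. So, along a subsequence, the distribution of ${\bm c}$ under $\omega uf_0$ converges with its moments to $m_1M_0$, where $m_1=\lim\langle\omega u\rangle$.

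Now take $\psi=\omega ua_1({\bm c})/T^{1/2}$. The contribution of $f^{(0)}$ vanishes because there is no particle flux. The terms containing $T'$, $\omega'$, or $f-f^{(0)}$ are $O(1/z_1)$. Therefore
\[
\frac{g_0\mu}{T_\infty}\langle c_za_1\rangle_0\,m_1=\lim\langle\omega u'c_za_1\rangle+O(1/z_1).
\]
On the right, the part with $u_2'$ vanishes, and the part with $u_1'$ is exponentially small in $z_1$ by Eq.~(\ref{x0}). Hence $m_1=O(1/z_1)$.

The three estimates together give
\[
\lim_{z_1\to\infty}\ \limsup_{\epsilon\to0}\ \langle(1+z)1_{z>z_1}\rangle=0,
\]
which is the statement used in Secs.~\ref{s3} and \ref{s4}.

\section{Sonine estimates of the coefficients}
\label{a3}
Approximate $\Phi$ by $-\gamma c_z(c^2-d-2)/2$, so that $\kappa\simeq(d+2)\gamma/2$, and project Eqs.~(\ref{poisson}) on $c_z$ and $X$. Let $A=-\langle c_z{\cal L}c_z\rangle_0$. The standard hard-sphere collision brackets \cite{CC}, written in dimension $d$, are
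\[
-\langle c_z{\cal L}X\rangle_0=\frac{hA}{2},\qquad
-\langle X{\cal L}X\rangle_0=AQ,\qquad Q=\frac{3(d+2)}{2}-(d+8)h+\frac{27}{4}h^2,
\]
\[
\langle{\cal L}_1c_z\rangle_0=-\frac{\gamma A(1-h)^2}{2h},\qquad
\langle{\cal L}_1X\rangle_0=-\frac{27}{4}\gamma A(1-h)^2,\qquad
\gamma\mu A=\frac{(d+2)h}{(d-1)\sqrt{2(1-h)}} .
\]
Equations~(\ref{coef}) then become
\[
\frac{\kappa_0}{\kappa}\simeq\frac1Q\left[\frac{d-1}{s\sqrt{2(1-h)}}+\frac{27}{4}h(1-h)\right],\qquad
k\simeq\frac{s(d+2)\sqrt{1-h}}{2\sqrt2\,(d-1)}\left(1-h-h\frac{\kappa_0}{\kappa}\right).
\]
The first expression is equivalent to Eq.~(A7) of Ref.~\cite{BKD12}. The second vanishes for $\mu=s=1$. For $d=3$ and $h\to1$ it gives the classical first approximation $-5/13$ for the Lorentz gas.

\begin{thebibliography}{99}
\bibitem{JM87} J. T. Jenkins and F. Mancini, J. Appl. Mech. {\bf 54}, 27 (1987).
\bibitem{exp} K. Feitosa and N. Menon, Phys. Rev. Lett. {\bf 88}, 198301 (2002); R. D. Wildman and D. J. Parker, Phys. Rev. Lett. {\bf 88}, 064301 (2002).
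\bibitem{GD99} V. Garz\'o and J. W. Dufty, Phys. Rev. E {\bf 60}, 5706 (1999).
\bibitem{BRM05} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. Lett. {\bf 95}, 098001 (2005).
\bibitem{BRM06} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. E {\bf 73}, 031301 (2006); cond-mat/0601207.
\bibitem{Garzo} V. Garz\'o, cond-mat/0603232; V. Garz\'o and F. Vega Reyes, Phys. Rev. E {\bf 79}, 041303 (2009); V. Garz\'o, J. A. Murray, and F. Vega Reyes, Phys. Fluids {\bf 25}, 043302 (2013).
\bibitem{Serero} D. Serero, S. H. Noskowicz, M.-L. Tan, and I. Goldhirsch, Eur. Phys. J. Spec. Top. {\bf 179}, 221 (2009).
\bibitem{GG26} F. Vega Reyes, V. Garz\'o, and N. Khalil, Phys. Rev. E {\bf 89}, 052206 (2014); D. Gonz\'alez M\'endez and V. Garz\'o, arXiv:2601.04026.
\bibitem{BR11} J. J. Brey and M. J. Ruiz-Montero, arXiv:0910.0354; Phys. Rev. E {\bf 84}, 031302 (2011).
\bibitem{BKD11} J. J. Brey, N. Khalil, and J. W. Dufty, New J. Phys. {\bf 13}, 055019 (2011).
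\bibitem{BKD12} J. J. Brey, N. Khalil, and J. W. Dufty, Phys. Rev. E {\bf 85}, 021307 (2012); arXiv:1112.3495.
\bibitem{MP99} Ph. A. Martin and J. Piasecki, Europhys. Lett. {\bf 46}, 613 (1999).
\bibitem{SD06} A. Santos and J. W. Dufty, Phys. Rev. Lett. {\bf 97}, 058001 (2006).
\bibitem{Pa75} G. C. Papanicolaou, Bull. Am. Math. Soc. {\bf 81}, 330 (1975).
\bibitem{CC} S. Chapman and T. G. Cowling, {\em The Mathematical Theory of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, 1970).
\bibitem{BRM01} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. E {\bf 63}, 061305 (2001).
\bibitem{mimicry} A. Lasanta, F. Vega Reyes, V. Garz\'o, and A. Santos, Phys. Fluids {\bf 31}, 063306 (2019).
\bibitem{ML98} S. McNamara and S. Luding, Phys. Rev. E {\bf 58}, 813 (1998).
\bibitem{SD01} A. Santos and J. W. Dufty, Phys. Rev. Lett. {\bf 86}, 4823 (2001).
\bibitem{MT} S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. {\bf 25}, 518 (1993).
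\end{thebibliography}
\end{document}
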